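\documentclass[11pt]{amsart}
\usepackage[left=2cm,top=2cm,right=3cm,nofoot]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}

\begin{document}

\title[Shooting for Yamabe type equations]{A shooting proof of multiplicity for Yamabe type equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian manifold with a proper isoparametric function $f$. Betancourt de la Parra, Julio-Batalla and Petean proved by global bifurcation that $-\Delta_g u+\lambda u=\lambda u^q$ has at least $k$ positive $f$-invariant solutions once $\lambda(q-1)$ exceeds the $k$-th positive $f$-invariant eigenvalue, provided $q$ is subcritical for the codimensions of both focal submanifolds. We give a short elementary proof, which consists of one a priori estimate and the intermediate value theorem. It requires $q$ to be subcritical only for the smaller of the two codimensions.
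\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq 3$. Given $\lambda>0$ and $q>1$, we look for positive solutions of the {\it Yamabe type} equation
\begin{equation}\label{PDE}
-\Delta_g u+\lambda u=\lambda u^q
\end{equation}
other than $u=1$. When $g$ has constant positive scalar curvature $s_g$, $q=\frac{n+2}{n-2}$ and $\lambda=\frac{n-2}{4(n-1)}s_g$, this is the Yamabe equation, whose positive solutions give the metrics of scalar curvature $s_g$ conformal to $g$.

A nonconstant smooth function $f:M\to\re$ is {\it isoparametric} if $|\nabla f|^2$ and $\Delta_g f$ are smooth functions of $f$. The two sets $M_1$, $M_2$ where $f$ attains its extreme values are submanifolds \cite{Wang}, the {\it focal submanifolds}. We assume that $f$ is {\it proper}, which means that their codimensions $m_1,m_2$ are at least $2$, and we label them so that $m_1\geq m_2$. Set
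$$p_f=\frac{m_1+2}{m_1-2},\qquad p_f^*=\frac{m_2+2}{m_2-2},$$
where a fraction with zero denominator is read as $\infty$. Thus $p_f\leq p_f^*$. A function is {\it $f$-invariant} if it is constant on each level set of $f$. We write $0=\mu_0<\mu_1<\mu_2<\cdots$ for the eigenvalues of $-\Delta_g$ on $f$-invariant functions (see \cite{HP}; they are simple, by Section 3), and $\lambda_k=\frac{\mu_k}{q-1}$. We will prove:

\begin{theorem}\label{Main}
Let $1<q<p_f^*$, $k\geq1$ and $\lambda>\lambda_k$. For each $j=1,\dots,k$, equation \eqref{PDE} has a smooth positive $f$-invariant solution $u_j$ such that $u_j^{-1}(1)$ consists of exactly $j$ regular level sets of $f$.
\end{theorem}

The $u_j$ are nonconstant and pairwise different. So we recover the main theorem of A. Betancourt de la Parra, J. Julio-Batalla and J. Petean:

\begin{corollary}[{\cite[Theorem 1.3]{BJP}}]
If $1<q<p_f$ and $\lambda\in(\lambda_k,\lambda_{k+1}]$, then \eqref{PDE} has at least $k$ different nonconstant positive $f$-invariant solutions.
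\end{corollary}

For subcritical equations on the round sphere this was obtained earlier by Q. Jin, Y.Y. Li and H. Xu \cite{JLX} for radial functions, and by G. Henry and J. Petean \cite{HP} for any isoparametric function. The proof in \cite{BJP} lets $\lambda$ vary and applies the local and global bifurcation theorems of \cite{CR,Rabinowitz}. It needs compactness of the set of solutions, which comes from a blow-up argument at each focal submanifold and an oscillation theorem for the limit equation \cite{FP,HW}. It also needs uniqueness for small $\lambda$, which comes from a further blow-up argument and a theorem of J. R. Licois and L. V\'eron \cite{LV}.

None of these results is used here. We keep $\lambda$ fixed, truncate the nonlinearity, and shoot from $M_1$ with an initial value $\alpha\in[0,1)$. To each $\alpha$ we attach an angle $\Theta(\alpha)$, which is continuous in $\alpha$, vanishes at $0$ and exceeds $k\pi$ near $1$. Where $\Theta=j\pi$ the solution closes up smoothly at $M_2$ and takes the value $1$ exactly $j$ times. An a priori estimate then removes the truncation. We obtain no information on branches of solutions. On the other hand, the solutions start below $1$ at $M_1$, so no growth condition is needed there, and this is why $p_f$ improves to $p_f^*$.

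\vspace{.3cm}

The closest argument known to us is that of A. Boscaggin, F. Colasuonno and B. Noris \cite{BCN} for radial Neumann problems on balls and annuli. From it we take the idea of shooting between the constants $0$ and $1$ and following a Pr\"ufer angle. In their problem the final endpoint is regular. Ours is singular, and there the usual angle does not detect the boundary condition. For sign-changing solutions the two singular endpoints have been handled by shooting from both and intersecting curves in the plane: see J. C. Fern\'andez and J. Petean \cite{FP}, and the recent work of Henry and Petean \cite{HP2} on the Allen--Cahn equation. We measure the angle instead in variation of constants coordinates, in which a bounded nonlinearity makes the singularity disappear. Such coordinates are a standard way of regularizing linear Sturm--Liouville problems (see \cite{NZ}). Truncation followed by an a priori bound is also a familiar device, used for instance in \cite{BNW}. Obtaining the bound from a Pohozaev identity goes back to \cite{FLN}, and Pohozaev functions of the form we use appear in \cite{BFG}.

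\vspace{.3cm}

As an example of the wider range of exponents, take $f([z])=|z_0|^2/|z|^2$ on ${\bf CP}^\ell$, $\ell\geq2$, with the Fubini--Study metric. The focal submanifolds are a point and ${\bf CP}^{\ell-1}$, and $\mu_k=4k(k+\ell)$ (see \cite[Section 7]{BJP}). Here $p_f$ is the usual critical exponent, while $p_f^*=\infty$. Hence:

\begin{corollary}
For every $q>1$ and $\lambda>\frac{4k(k+\ell)}{q-1}$, equation \eqref{PDE} on ${\bf CP}^\ell$ has at least $k$ nonconstant positive $U(\ell)$-invariant solutions.
\end{corollary}

Section 2 reduces \eqref{PDE} to an ordinary differential equation. Section 3 counts the zeros of the linearized equation, and Section 4 contains the a priori estimate. In Section 5 we define the angle and prove Theorem \ref{Main}.

\section{The equation for \texorpdfstring{$f$}{f}-invariant functions}

Let $\rho$ be the distance to $M_1$ and $T=d_g(M_1,M_2)$. We use the following basic facts from \cite{Wang} and \cite[Section 2]{GT}. The level sets of $f$ are connected, and only $M_1$ and $M_2$ are critical. The function $\rho:M\to[0,T]$ is a strictly monotone function of $f$, and $T-\rho$ is the distance to $M_2$. Away from $M_1\cup M_2$, $\rho$ is a smooth function of $f$ and $|\nabla\rho|=1$.

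By the chain rule, $\Delta_g\rho=h(\rho)$ for a smooth function $h$ on $(0,T)$. Let $w(t)$ be the volume of $\rho^{-1}(t)$. The divergence theorem on $\{s<\rho<t\}$ gives $w(t)-w(s)=\int_s^t hw$. So $h=w'/w$ and
$$\Delta_g(\phi\circ\rho)=\frac{(w\phi')'}{w}\circ\rho\qquad\text{on } M\setminus(M_1\cup M_2).$$
The level sets are tubes around the focal submanifolds. Computing their volume with the normal exponential map we get, for small $r>0$,
\begin{equation}\label{tube}
w(r)=r^{m_1-1}J_1(r),\qquad w(T-r)=r^{m_2-1}J_2(r),
\end{equation}
with $J_1,J_2$ smooth and positive up to $r=0$. Define
$$\sigma(t)=\int_{T/2}^t\frac{ds}{w(s)},\qquad W(t)=\int_t^T w(s)\,ds .$$
Since $m_1,m_2\geq2$, it follows from \eqref{tube} that
\begin{gather}
\sigma \text{ increases from } -\infty \text{ to } +\infty, \text{ and } \sigma w\to0 \text{ at both ends of } (0,T), \label{sigma}\\
\frac1{w(t)}\int_0^tw=O(t)\ \text{ as } t\to0,\qquad \frac Ww=O(T-t)\ \text{ and }\ \frac{hW}{w}\to\frac1{m_2}-1\ \text{ as } t\to T. \label{ends}
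\end{gather}

For a Lipschitz function $F:\re\to\re$, consider the equation
\begin{equation}\label{ODE}
(w\phi')'+wF(\phi)=0\qquad\text{on }(0,T).
\end{equation}

\begin{definition}
A solution of \eqref{ODE} is {\rm global} if it extends to a $C^1$ function on $[0,T]$ with $\phi'(0)=\phi'(T)=0$.
\end{definition}

If $\phi$ is global, then $u=\phi\circ\rho$ is $C^1$ on $M$. Integrating by parts on $\{\varepsilon<\rho<T-\varepsilon\}$ and letting $\varepsilon\to0$ shows that $u$ is a weak solution of $-\Delta_gu=F(u)$ on $M$. By elliptic regularity, $u$ is a smooth solution if $F$ is smooth near its range. Conversely, a smooth $f$-invariant solution $u=\phi\circ\rho$ gives a global $\phi$, because $u$ is even along geodesics that cross $M_1$ or $M_2$ orthogonally.

\begin{lemma}\label{IVP}
{\rm (a)} For each $\alpha\in\re$, equation \eqref{ODE} has a unique solution $\phi_\alpha\in C^1[0,T)$ with $\phi_\alpha(0)=\alpha$ and $\phi_\alpha'(0)=0$. It depends continuously on $\alpha$, uniformly on compact subsets of $[0,T)$.

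{\rm (b)} If a solution $\phi$ is $C^1$ up to a point $t_0\in[0,T]$ and $\phi'(t_0)=F(\phi(t_0))=0$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
Integrating once and then twice, the initial value problem gives
\begin{gather}
w(t)\phi'(t)=-\int_0^t wF(\phi), \label{flux}\\
\phi(t)=\alpha-\int_0^t\big(\sigma(t)-\sigma(s)\big)\,w(s)\,F(\phi(s))\,ds. \label{Volterra}
\end{gather}
Conversely, a continuous solution of \eqref{Volterra} satisfies \eqref{flux}, so it solves \eqref{ODE} and $\phi'(t)=O(t)$. By \eqref{sigma}, the kernel of \eqref{Volterra} is bounded on $0<s\leq t\leq\tau$ for each $\tau<T$. So (a) follows from Picard iteration and Gronwall's inequality. Uniqueness holds in the same way for data at $T$, and it is standard for data at an interior point. Comparing with the constant solution $\phi(t_0)$ gives (b).
\end{proof}

\section{The linearized equation}

Let $v_\mu$ be the solution of
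$$(wv')'+\mu wv=0,\qquad v(0)=1,\quad v'(0)=0 .$$
By Lemma \ref{IVP}, an $f$-invariant eigenfunction with eigenvalue $\mu_k$ is a multiple of $v_{\mu_k}\circ\rho$. So $\mu_k$ is simple and $v_{\mu_k}$ is global. We need the following form of Sturm's theorem.

\begin{lemma}\label{Sturm}
If $k\geq0$ and $\mu>\mu_k$, then $v_\mu$ has at least $k+1$ zeros in $(0,T)$.
\end{lemma}

\begin{proof}
Put $v=v_\mu$ and $e=v_{\mu_k}$. By induction on $k$ we may assume that $e$ has at least $k$ zeros in $(0,T)$; for $k=0$ there is nothing to assume. The zeros are simple, so it is enough to show that $v$ vanishes in each component $(s_1,s_2)$ of $(0,T)\setminus e^{-1}(0)$.

If it does not, change signs so that $e,v>0$ on $(s_1,s_2)$. The Wronskian $D=w(ev'-e'v)$ satisfies $D'=(\mu_k-\mu)wev<0$ there. Also $D(s_1)\leq0$: it is zero if $s_1=0$, and equals $-(we'v)(s_1)$ otherwise. Hence near $s_2$
$$\Big(\frac ve\Big)'=\frac{D}{we^2}\leq-\frac{\delta}{we^2}$$
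for some $\delta>0$. The right side is not integrable at $s_2$. Indeed, either $s_2<T$ and $e(s_2)=0$, or $s_2=T$, where $e$ is bounded and $\sigma\to\infty$. So $v/e\to-\infty$, a contradiction.
\end{proof}

\section{An a priori estimate}

From now on $\lambda$ and $q$ are fixed. For $K>1$ we take in \eqref{ODE} the truncated nonlinearity
\begin{equation}\label{truncation}
F(s)=\lambda(\bar s^{\,q}-\bar s),\qquad \bar s=\min\{\max\{s,0\},K\}.
\end{equation}
It is bounded and Lipschitz, it vanishes for $s\leq0$, and
$$F\geq-\lambda,\qquad (s-1)F(s)\geq0,\qquad F'(1)=\lambda(q-1).$$
The next proposition is the only place where the upper bound on $q$ is used.

\begin{proposition}\label{bound}
Let $1<q<p_f^*$. There is a constant $C_0$, independent of $K$, such that every positive global solution of \eqref{ODE} with $\phi(0)\leq1$ satisfies $\phi\leq C_0$.
\end{proposition}

\begin{proof}
We write $C$ for constants independent of $K$ and $\phi$. The condition $q<p_f^*$ says exactly that we can choose $c$ with
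\begin{equation}\label{c}
\frac12-\frac1{m_2}<c<\frac1{q+1}.
\end{equation}
In particular $0<c<\frac12$. Let $G(s)=\int_1^sF$. For $s\geq0$ we have
\begin{equation}\label{G}
0\leq G(s)\leq C(1+s^{q+1}),\qquad G(s)-csF(s)\geq-C .
\end{equation}
To see the last inequality, note that on $[0,K]$ its left side is $\lambda\big(\frac1{q+1}-c\big)s^{q+1}$ plus a fixed quadratic polynomial, and that it is increasing on $[K,\infty)$. By \eqref{tube}, \eqref{ends} and \eqref{c} we can fix $\tau\in(0,T)$ and $\varepsilon>0$ such that
$$h\leq0\quad\text{and}\quad \frac12+c+\frac{hW}{w}\geq\varepsilon\qquad\text{on }[\tau,T).$$

On $(0,\tau]$, formula \eqref{flux} and $F\geq-\lambda$ give $\phi'(t)\leq\frac{\lambda}{w(t)}\int_0^tw\leq C$. Therefore $0<\phi\leq C$ on $[0,\tau]$, and using \eqref{flux} again, $|\phi'(\tau)|\leq C$.

On $[\tau,T]$ consider the energy and the Pohozaev function
$$E=\tfrac12\phi'^2+G(\phi),\qquad P=WE-c\,w\phi\phi' .$$
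Equation \eqref{ODE} gives $E'=-h\phi'^2\geq0$ and
$$-P'=w\Big[\Big(\frac12+c+\frac{hW}{w}\Big)\phi'^2+G(\phi)-c\,\phi F(\phi)\Big]\geq\varepsilon w\phi'^2-C .$$
Since $P(\tau)\leq C$ and $P(T)=0$, we obtain
\begin{equation}\label{H1}
\int_\tau^Tw\phi'^2\leq C .
\end{equation}

Let $A=\max\phi$, which we may assume is at least $1$. As $E$ is nondecreasing, \eqref{G} gives
\begin{equation}\label{gradient}
\phi'^2\leq2E(T)=2G(\phi(T))\leq CA^{q+1}\qquad\text{on }[\tau,T].
\end{equation}
Put $\gamma=\frac{1-2c}{1+2c}$. According to whether or not $w|\phi'|^{1+2c}\geq1$, we have $|\phi'|^{1-2c}\leq w\phi'^2$ or $|\phi'|^{1-2c}\leq w^{-\gamma}$. The first inequality in \eqref{c} is equivalent to $(m_2-1)\gamma<1$, so $w^{-\gamma}$ is integrable on $(\tau,T)$. Writing $|\phi'|=|\phi'|^{2c}|\phi'|^{1-2c}$ and using \eqref{H1} and \eqref{gradient},
$$A\leq C+\int_\tau^T|\phi'|\leq C+CA^{c(q+1)}\int_\tau^T\big(w\phi'^2+w^{-\gamma}\big)\leq C+CA^{c(q+1)} .$$
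Since $c(q+1)<1$, this bounds $A$.
\end{proof}

\section{Shooting}

In this section we prove Theorem \ref{Main}. Fix $K>1$, and let $F$ be as in \eqref{truncation}. For $\alpha\in[0,1)$ and $\phi=\phi_\alpha$, define $x$ and $y$ on $(0,T)$ by
\begin{equation}\label{xy}
y=w\phi',\qquad 1-\phi=x-\sigma y .
\end{equation}
These are the coordinates of $1-\phi$ with respect to the solutions $1$ and $-\sigma$ of $(wv')'=0$. As $\sigma'=1/w$, equation \eqref{ODE} becomes
$$x'=-\sigma wF(\phi),\qquad y'=-wF(\phi),$$
and $(x,y)\to(1-\alpha,0)$ as $t\to0$ by \eqref{sigma}. So $z_\alpha=x+iy$ is given by
\begin{equation}\label{z}
z_\alpha(t)=1-\alpha-\int_0^t(\sigma+i)\,w\,F(\phi_\alpha)\,ds .
\end{equation}
The integrand is bounded, uniformly in $\alpha$. By Lemma \ref{IVP}(a) and dominated convergence, \eqref{z} defines a continuous function of $(\alpha,t)\in[0,1)\times[0,T]$, {\it including the singular endpoint} $t=T$.

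If $y(T)=0$, then $w\phi'(t)=\int_t^TwF(\phi)$, so $\phi'=O(T-t)$ by \eqref{ends}. Together with \eqref{sigma} this shows that
\begin{equation}\label{closing}
y(T)=0\quad\Longrightarrow\quad \phi\text{ is global and }x(T)=1-\phi(T).
\end{equation}
It follows that $z_\alpha$ never vanishes on $[0,T]$. At a zero we would have $\phi=1$ and $\phi'=0$, by \eqref{xy} or \eqref{closing}, and then $\phi\equiv1$ by Lemma \ref{IVP}(b), although $\alpha<1$.

Since $[0,1)\times[0,T]$ is convex and $z_\alpha(0)>0$, we can write $z_\alpha=|z_\alpha|e^{i\theta_\alpha}$ with $\theta_\alpha(t)$ continuous in $(\alpha,t)$ and $\theta_\alpha(0)=0$. Define the continuous function
$$\Theta:[0,1)\to\re,\qquad\Theta(\alpha)=\theta_\alpha(T).$$

\begin{lemma}\label{count}
The function $\phi_\alpha-1$ has exactly $\lceil\Theta(\alpha)/\pi\rceil$ zeros in $(0,T)$.
\end{lemma}

\begin{proof}
The angle $\theta_\alpha$ is nondecreasing in $t$, because
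$$|z_\alpha|^2\theta_\alpha'=xy'-yx'=-wF(\phi)(x-\sigma y)=w(\phi-1)F(\phi)\geq0 .$$
So, by \eqref{sigma}, $\theta_\alpha+\arctan\sigma$ is an increasing bijection from $(0,T)$ onto $\big(-\frac\pi2,\Theta(\alpha)+\frac\pi2\big)$. By \eqref{xy},
$$1-\phi=|z_\alpha|\sqrt{1+\sigma^2}\,\cos(\theta_\alpha+\arctan\sigma).$$
Hence there is exactly one zero for each integer $l$ with $0\leq l\pi<\Theta(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose $K>\max\{1,C_0\}$, with $C_0$ as in Proposition \ref{bound}, and let $\mu=\lambda(q-1)>\mu_k$. Since $\phi_0\equiv0$, we have $z_0\equiv1$ and $\Theta(0)=0$.

Now let $\alpha\to1$. The function $V_\alpha=(1-\phi_\alpha)/(1-\alpha)$ solves
$$(wV')'+Q_\alpha wV=0,\qquad V(0)=1,\quad V'(0)=0,$$
where $Q_\alpha=F(\phi_\alpha)/(\phi_\alpha-1)$, and $Q_\alpha=F'(1)=\mu$ at points where $\phi_\alpha=1$. On compact subsets of $[0,T)$ we have $\phi_\alpha\to\phi_1\equiv1$ uniformly, hence $Q_\alpha\to\mu$ uniformly. Gronwall's inequality, applied to the integral form of the equation as in \eqref{Volterra}, gives $V_\alpha\to v_\mu$ uniformly on those sets. By Lemma \ref{Sturm}, $v_\mu$ has at least $k+1$ zeros in $(0,T)$, and it changes sign at each because they are simple. So for $\alpha$ close to $1$ the function $\phi_\alpha-1$ has at least $k+1$ zeros, and $\Theta(\alpha)>k\pi$ by Lemma \ref{count}.

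By the intermediate value theorem, for each $j=1,\dots,k$ there is $\alpha_j\in(0,1)$ with $\Theta(\alpha_j)=j\pi$. Let $\phi=\phi_{\alpha_j}$. Then $y(T)=0$ and $x(T)\neq0$, so \eqref{closing} shows that $\phi$ is global and $\phi(T)\neq1$. By Lemma \ref{count}, $\phi$ takes the value $1$ exactly $j$ times, all in $(0,T)$.

The solution $\phi$ is positive. Otherwise, at a minimum point $t_0\in[0,T]$ we would have $\phi'(t_0)=F(\phi(t_0))=0$, and $\phi$ would be constant by Lemma \ref{IVP}(b). Proposition \ref{bound} now gives $0<\phi<K$, so $F(\phi)=\lambda(\phi^q-\phi)$. Therefore $u_j=\phi\circ\rho$ is a smooth positive solution of \eqref{PDE}, and $u_j^{-1}(1)$ consists of exactly $j$ regular level sets of $f$.
\end{proof}

\end{document}
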